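\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Wk}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LF}{\operatorname{LF}}
\newcommand{\res}{\pi^{\mathrm{res}}}
\newcommand{\St}{\mathsf{R}}
\newcommand{\Risk}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\inout}[2]{\leavevmode\par\noindent\textit{Input:} #1\par\noindent\textit{Output:} #2}

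\title{Exact Sampling of Black-Box Markov Chains\\ and Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact sampler for the stationary distribution of a black-box Markov chain whose cost is linear in the mixing time and logarithmic in the number of states. If the chain has at most $N$ states and uniform mixing time at most $\tau$, a stopping rule that knows only $N$ and $\tau$ and watches one trajectory halts at an exactly stationary state after $O(\tau\log N)$ expected steps. Earlier general methods either take at least order $N$ steps or must compute the transition probabilities. We also prepare the fixed point of a black-box quantum channel exactly with $O(\tau\log(1/p))$ expected uses, where $\tau$ bounds the trace-norm mixing time and $p$ is a lower bound on the eigenvalues of the fixed point. Both constructions randomize a parametrix expansion around a kernel frozen at one state, and use Bernoulli factories to bound every realization of the correction. A matching lower bound shows that the chain sampler is minimax optimal jointly in $N$ and $\tau$. The channel sampler is optimal when $\log(1/p)$ is proportional to the number of qubits.
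\end{abstract}

\medskip
\noindent\textbf{MSC2020 subject classifications.}
Primary 65C05; secondary 60J10, 60J22, 68Q17, 81P68.

\tableofcontents

\section{Introduction}

An exact sampler for a Markov chain returns a state whose law is the stationary distribution itself. Its output carries no bias from the initial state, and repeated runs give independent stationary draws. This paper concerns chains that can be simulated but whose transition probabilities are out of reach. Such chains arise when transitions come from a physical system or an opaque simulator, and when an acceptance step uses noisy evaluations of the target.

Asmussen, Glynn and Thorisson~\cite{AGT} showed that exact sampling is possible in this setting when the number $N$ of states is known. Aldous~\cite{Aldous} gave an approximate method whose cost is governed by a hitting time. Lov\'asz and Winkler~\cite{LW} found an exact stopping rule whose expected duration is polynomial in the maximum mean hitting time. Propp and Wilson~\cite{PW} reduced the cost to the order of the cover time for a passively observed chain, and to the order of the mean hitting time for a chain that can be restarted. These exact algorithms need no information about mixing. In exchange they explore the state space, and their cost is at least of order $N$. The chains used in Monte Carlo computation are useful because they mix in time polynomial in $\log N$.

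G\"obel, Liu, Manurangsi and Pappik~\cite{GLMP} asked whether perfect sampling can be harder than approximate sampling, and showed that a mixing bound is enough when the chain is given explicitly. Their sampler usually returns the end of a long run. With exponentially small probability, it instead computes the law of that run and corrects the error. This step needs an oracle for the exact transition probabilities, which no finite amount of simulation can replace.

One case is covered by neither line of work: \emph{can a rapidly mixing chain be sampled exactly, at a cost close to its mixing time, when it can only be simulated?}

Our first result answers yes. Given a bound $\tau$ on the uniform mixing time, we stop a single trajectory at an exactly stationary state after $O(\tau\log N)$ expected steps. The chain need not be reversible, and its stationary probabilities may be arbitrarily small. If they are at least $p$, a total-variation mixing time $\tau$ gives cost $O(\tau\log(1/p))$. For reversible chains, an absolute spectral gap $\gamma$ gives $O(\gamma^{-1}\log(1/p))$. The last bound is that of~\cite{GLMP}, with the oracle removed. To our knowledge, no previous general exact sampler with simulation access had cost sublinear in $N$.

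The same issue arises when a quantum state is prepared by iterating a channel, as in quantum Gibbs sampling~\cite{CKG}. Fran\c{c}a~\cite{Franca} adapted coupling from the past to obtain perfect samples from Gibbs states. His algorithm needs no mixing bound, but it uses phase estimation for the Hamiltonian, and for nondegenerate spectra its cost is exponential in the number of qubits. This leads to a second question: \emph{can the fixed point of a rapidly mixing channel be prepared exactly and efficiently, using the channel only as a black box?} Our second result does this for every fixed point of full rank, given a lower bound on its eigenvalues.

We also prove that the factor $\log N$ is necessary. Every exact algorithm needs order $\tau\log N$ expected transitions in the worst case, even if it may restart the chain anywhere, and even if the chain is reversible with a nearly uniform stationary law. Under the same mixing bound, relative error $2^{-\ell}$ costs only $\ell\tau$ transitions, whatever the value of $N$. Thus $\log N$ is precisely the price of exactness.

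The constructions carry the main device of Blanchet, Jin and Liu~\cite{BJL} from diffusions to chains. To sample a diffusion transition, those authors freeze the coefficients, expand the unknown density in powers of the resulting defect, and select one term at a geometric random order. On a short step with nearby endpoints, the frozen term dominates every realization of the selected correction, so the estimator can drive an acceptance test. We freeze a long-time kernel at one starting state. Its defect is small because the chain has mixed.

Two obstacles then appear. First, our defect cannot be evaluated. A sample average of it is small only with high probability, which does not yield a valid acceptance probability. We use a Bernoulli factory to convert its small mean into a small range. Second, each such estimate costs a power of $N$. We therefore run the correction only on a rare event, following~\cite{GLMP}. The product form of the expansion makes this affordable: the tail after $k$ terms is exponentially small in $k$, while the cost of sampling it does not grow with $k$.

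Several ingredients are classical. The series for the stationary law is a perturbation expansion in the sense of Schweitzer~\cite{Schweitzer}. We use the linear factory of Huber~\cite{Huber}, the reduction of subtraction to multiplication due to Nacu and Peres~\cite{NP}, and the Bernoulli race of Dughmi, Hartline, Kleinberg and Niazadeh~\cite{DHKN}. Lee, Doucet and {\L}atuszy\'nski~\cite{LDL} use factories for perfect simulation of chains with a known atom. Their cost is inversely proportional to a lower bound on the probability of entering the atom, which is of order $1/N$ for a single state of a nearly uniform law.

Section~\ref{sec:model} fixes the targets and the access model. Sections~\ref{sec:chain} and~\ref{sec:quantum} describe the two samplers, and Section~\ref{sec:minimax} states their optimality. Section~\ref{sec:discussion} lists limitations and open questions. The appendices contain the work conventions and the proofs.

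\section{Sampling targets and access model}\label{sec:model}

\subsection{The chain and its mixing bound}

Let $P$ be a transition matrix on a finite set $\Omega$. Distributions are row vectors.

\begin{assumption}\label{ass:chain}
The integers $N\ge2$ and $\tau\ge1$ and the number $\delta\in(0,1)$ are given. We have $|\Omega|\le N$, and $P$ has a stationary distribution $\pi$ with
\[
 |P^\tau(x,y)-\pi(y)|\le\delta\,\pi(y),\qquad x,y\in\Omega .
\]
\end{assumption}

Write $\mathcal F(N,\tau,\delta)$ for this class. The least $\tau$ that works with $\delta=1/2$ is the \emph{uniform mixing time}. States with $\pi(y)=0$ are allowed. Let $\Pi$ be the matrix with all rows equal to $\pi$. Then $P^{\ell\tau}-\Pi=(P^\tau-\Pi)^\ell$ and $\Pi^\ell=\Pi$, so
\begin{equation}\label{eq:submult}
 |P^{\ell\tau}(x,y)-\pi(y)|\le\delta^\ell\pi(y),\qquad \ell\ge1.
\end{equation}
In particular, $\pi$ is unique.

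We also consider two more familiar classes, for $0<p\le1/2$. In both, $\pi(y)\ge p$ for every $y$. The class $\mathcal T(\tau,p)$ consists of the chains with $\max_x\|P^\tau(x,\cdot)-\pi\|_{\mathrm{TV}}\le1/4$. The class $\mathcal G(\gamma,p)$ consists of the reversible chains with absolute spectral gap at least $\gamma$.

\subsection{The channel and its fixed point}

A channel is a completely positive trace-preserving map. For Hermitian matrices, $\|\cdot\|_1$ is the trace norm and $\succeq$ is the positive semidefinite order.

\begin{assumption}\label{ass:channel}
The integers $n,\tau\ge1$ and the number $p>0$ are given. The channel $\Phi$ acts on $n$ qubits and fixes a state $\sigma\succeq pI$. For every state $\rho$, $\|\Phi^\tau(\rho)-\sigma\|_1\le1/2$.
\end{assumption}

Write $\mathcal Q(n,\tau,p)$ for this class. Necessarily $2^n\le1/p$.

\subsection{Access and work}

A \emph{query algorithm} may name any state $x$ and receive a fresh draw from $P(x,\cdot)$. A \emph{stopping rule} has less freedom. It watches one trajectory $X_0,X_1,\ldots$ from an arbitrary initial state, and must output the state at which it stops. Both may use independent randomness. The work $\Wk$ is the number of transitions used. Our upper bounds hold for stopping rules, and our lower bounds hold for query algorithms.

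A quantum algorithm may apply $\Phi$ to any $n$ of its qubits and perform known operations and measurements. In particular, it may prepare a state whose density matrix it has computed. It has no access to a dilation of $\Phi$. Here $\Wk$ counts uses of $\Phi$. The algorithm is \emph{exact} if the state of its output register, averaged over its random choices and measurement outcomes, equals $\sigma$. Appendix~\ref{app:work} shows that the operations not counted in $\Wk$ are also cheap.

A \emph{$q$-coin} is a Bernoulli variable of mean $q$. We use the following result of Huber~\cite[Theorem~1]{Huber}. For known $a>1$ and $\zeta\in(0,1)$, there is a procedure $\LF(a,\zeta)$ that turns independent $q$-coins into one $aq$-coin whenever $aq\le1-\zeta$. It uses at most $9.5a/\zeta$ input coins in expectation.

\section{Exact stationary sampling}\label{sec:chain}

Fix $P\in\mathcal F(N,\tau,\delta)$ and put
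\begin{equation}\label{eq:block}
 \eta=\frac1{16N},\qquad
 t=\tau\left\lceil\frac{\log(16N)}{\log(1/\delta)}\right\rceil,\qquad Q=P^t.
\end{equation}
By \eqref{eq:submult}, $|Q(x,y)-\pi(y)|\le\eta\pi(y)$. A \emph{block} consists of $t$ transitions, and a \emph{call at $x$} is a fresh draw from $Q(x,\cdot)$. We describe the sampler in terms of calls and then obtain the calls from one trajectory. Proofs are in Appendix~\ref{app:chain}.

\subsection{The frozen kernel and a rare correction}

Fix a reference state $o$. Freezing the starting point at $o$ gives the distribution $\nu$ and the defect $D$:
\[
 \nu=Q(o,\cdot),\qquad D(x,y)=Q(x,y)-\nu(y).
\]
The rows of $D$ sum to zero, and $|D(x,y)|\le2\eta\pi(y)$. Every distribution $\mu$ satisfies $\mu Q=\nu+\mu D$. Iterating this identity, and using $\sum_y|D(x,y)|\le2\eta<1$, gives
\begin{equation}\label{eq:series}
 Q^k(o,\cdot)=\sum_{j=0}^{k-1}\nu D^j,\qquad \pi=\sum_{j\ge0}\nu D^j .
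\end{equation}
Running the chain thus samples the partial sums of the parametrix series. We assign the entire tail to an event of small probability. Set
\[
 \eps=(8\eta)^5=(2N)^{-5},\qquad c_j=1\ \ (1\le j\le5),\qquad c_j=1/\eps\ \ (j\ge6).
\]
Then
\begin{equation}\label{eq:mixture}
 \pi=(1-\eps)\,Q^6(o,\cdot)+\eps\,\res,\qquad
 \res=\nu+\sum_{j\ge1}c_j\,\nu D^j .
\end{equation}
It remains to sample $\res$ at a cost well below $1/\eps$.

\subsection{A bounded estimator of the defect}\label{sec:defect}

For $\pi(y)>0$, define
\[
 m(x,y)=\frac{Q(x,y)+\nu(y)}2,\qquad
 u(x,y)=\frac{Q(x,y)-\nu(y)}{Q(x,y)+\nu(y)},
\]
and put $m=u=0$ when $\pi(y)=0$. Then $|u|\le\eta$, and entrywise
\begin{equation}\label{eq:mu}
 D=2mu,\qquad \nu=m(1-u).
\end{equation}
A draw from $m(x,\cdot)$ takes one call, made at $x$ or at $o$ with equal probability.

A \emph{race for $(x,y)$} repeats such draws until one equals $y$. It returns $+1$ if the last draw chose $x$, and $-1$ if it chose $o$. This sign has mean $u(x,y)$, and the race takes $1/m(x,y)$ calls in expectation. Because the mean is known to lie in $[-\eta,\eta]$, two linear factories turn $O(\eta^{-2})$ races into a variable $\widehat u$ with
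\begin{equation}\label{eq:uhat}
 \E\widehat u=u(x,y),\qquad \widehat u\in\{-2\eta,2\eta\};
\end{equation}
see Lemma~\ref{lem:range}.

A \emph{round at $x$} draws $Y\sim m(x,\cdot)$, generates $\widehat u$ for the pair $(x,Y)$ from fresh races, and returns $(Y,\widehat u)$. Rare values of $Y$ make the races long, but they are drawn correspondingly rarely. A round therefore takes $O(N\eta^{-2})$ expected calls, however small the stationary probabilities are.

\subsection{Sampling the correction}

We select one term of the series for $\res$ at a geometric order. All its factors but the last are collected in a random weight $V$ with $|V|\le2$. The last factor is implemented by rejection.

\begin{algorithm}[$\operatorname{Residual}(o)$]\label{alg:res}
\inout{a reference state $o$.}{a state with law $\res$.}
\begin{enumerate}
\item Draw $J$ with $\Pp(J=j)=2^{-j}$, $j\ge1$, and independently draw $Z_1\sim\nu$.
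\item For $i=1,\ldots,J-1$, let $(Z_{i+1},\widehat u_i)$ be the result of a round at $Z_i$.
\item Set $V=2^Jc_J\prod_{i=1}^{J-1}(2\widehat u_i)$.
\item Run a round at $Z_J$, with result $(Y,\widehat u)$. Return $Y$ with probability $\frac12\{1+(2V-1)\widehat u\}$. Otherwise repeat this step, keeping $V$ and $Z_J$.
\end{enumerate}
\end{algorithm}

Given $V$ and $Z_J$, the last step succeeds with probability exactly $1/2$, and its output has law $\nu+VD(Z_J,\cdot)$. The average of these laws is $\res$; see Lemma~\ref{lem:res}. The algorithm needs no enumeration of $\Omega$, and only tests states for equality.

\subsection{The stopping rule and its work}

To serve a call at $z$ from a trajectory, wait until the chain is at $z$ at a multiple of $t$, and report its state one block later.

\begin{algorithm}[Stationary stopping rule]\label{alg:stop}
\inout{$N,\tau,\delta$ and a trajectory $X_0,X_1,\ldots$.}{a stopping time $S$ with $X_S\sim\pi$.}
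\begin{enumerate}
\item Observe one block and set $o=X_t$.
\item With probability $1-\eps$, independently of the trajectory, stop at time $7t$.
\item Otherwise run $\operatorname{Residual}(o)$, serving its calls from the trajectory. Stop at the first multiple of $t$, from its completion onward, at which the chain is at the returned state.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Stationary sampling]\label{thm:chain}
For every $P\in\mathcal F(N,\tau,\delta)$ and every initial state, Algorithm~\ref{alg:stop} stops almost surely and $X_S$ has law $\pi$. For an absolute constant $C$,
\[
 \E S\le\left(7+\frac CN\right)\tau\left\lceil\frac{\log(16N)}{\log(1/\delta)}\right\rceil .
\]
In particular, uniform mixing time at most $\tau$ gives $\E S=O(\tau\log N)$.
\end{theorem}

\begin{corollary}\label{cor:standard}
There are exact stopping rules with expected work $O(\tau\log(1/p))$ on $\mathcal T(\tau,p)$, and $O(\gamma^{-1}\log(1/p))$ on $\mathcal G(\gamma,p)$.
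\end{corollary}

\begin{remark}[Noisy energies]
Let $\beta\ge1$, and suppose that $H:\Omega\to[0,1]$ is available only through $H(x)$-coins. The exponential race of~\cite{DHKN} selects one of $r$ coins, with probability proportional to the exponential of $\beta$ times its mean, in expected time polynomial in $\beta$ and $r$. Applied to all states, it samples $\pi\propto e^{\beta H}$ at a cost polynomial in $N$. Applied only to the current state and a symmetric proposal, it simulates Barker's chain, which is reversible for $\pi$. If that chain has absolute gap at least $\gamma$, Corollary~\ref{cor:standard} with $p=e^{-\beta}/N$ samples $\pi$ exactly from $\gamma^{-1}\mathrm{poly}(\beta)\log N$ expected coins.
\end{remark}

\section{Exact preparation of fixed points}\label{sec:quantum}

The expansion extends to channels, but the rejection step does not, since quantum states cannot be tested for equality. We instead construct an unbiased estimator of the residual state that is almost surely a density matrix, and prepare its realized value. The symbols $\eta,\eps,c_j,D$ keep their roles and take new values. Proofs are in Appendix~\ref{app:quantum}.

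\subsection{The expansion in Pauli coordinates}

Fix $\Phi\in\mathcal Q(n,\tau,p)$ and put
\[
 N=2^n,\qquad \eta=p^4/32,\qquad \ell=\lceil\log_2(1/\eta)\rceil,\qquad \Psi=\Phi^{\ell\tau}.
\]
Then $\|\Psi(\rho)-\sigma\|_1\le\eta$ for every state $\rho$. Let $G_1,\ldots,G_M$, with $M=N^2-1$, be the nonidentity Pauli operators. Every Hermitian matrix of trace one has the form
\[
 \St(v)=\frac1N\Bigl(I+\sum_{a=1}^Mv_aG_a\Bigr),\qquad v\in\R^M .
\]
Since $M/N\le1/p$, the operator norm satisfies
\begin{equation}\label{eq:opnorm}
 \|\St(v)-\St(v')\|_{\mathrm{op}}\le\|v-v'\|_\infty/p .
\end{equation}
We freeze the input at $I/N$. In terms of the states $\omega_c^\pm=(I\pm G_c)/N$, linearity gives $\Psi(\St(v))=\St(b+Dv)$, where
\[
 b_a=\tr\{G_a\Psi(I/N)\},\qquad
 D_{ac}=\tfrac12\tr\{G_a\Psi(\omega_c^+-\omega_c^-)\},\qquad |D_{ac}|\le\eta .
\]
Set $\eps=(p^2/8)^7$, with $c_j=1$ for $1\le j\le7$ and $c_j=1/\eps$ for $j\ge8$. The analogue of \eqref{eq:mixture} is
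\begin{equation}\label{eq:qmixture}
 \sigma=(1-\eps)\,\Psi^8(I/N)+\eps\,\St\Bigl(b+\sum_{j\ge1}c_jD^jb\Bigr).
\end{equation}

To estimate $D_{ac}$, choose a fair sign, apply $\Psi$ to the corresponding state $\omega_c^\pm$, measure $G_a$, and multiply the outcome by the sign. The result is a sign of mean $D_{ac}$. Applying Lemma~\ref{lem:range} to each entry gives an unbiased matrix $\widehat D$ with entries $\pm2\eta$.

Draw $J$ with $\Pp(J=j)=2^{-j}$ and independent copies $\widehat D_1,\ldots,\widehat D_J$. Let $b'\in\{-1,1\}^M$ record one measurement of each $G_a$ on separate copies of $\Psi(I/N)$. Then
\begin{equation}\label{eq:qV}
 V=2^Jc_J\,\widehat D_J\cdots\widehat D_1b'
\end{equation}
is unbiased for the series in \eqref{eq:qmixture}, and $\|V\|_\infty\le p^2/8$ almost surely.

\subsection{A positive estimator of the frozen term}

We also need an unbiased estimator of $b$ that dominates this correction. Let $\bar b$ be the vector of empirical means obtained by measuring each $G_a$ on $s=\lceil32p^{-4}\log(16p^{-4})\rceil$ fresh copies of $\Psi(I/N)$. Call $\bar b$ \emph{good} if $\St(\bar b)\succeq(p/2)I$, and \emph{bad} otherwise. The probability $q$ of a bad vector is at most $p^2/8$.

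Discarding bad vectors would introduce a bias. We keep their contribution, but make it more frequent and proportionally smaller. Apply $\LF(4/p^2,1/2)$ to the indicators that fresh copies of $\bar b$ are bad. This gives a coin $B$ of mean $4q/p^2$. If $B=1$, draw further copies until a bad one, $b^*$, appears. If $B=0$, set $b^*=0$. Define
\begin{equation}\label{eq:bhat}
 \widehat b=\bar b\,\ind\{\bar b\text{ is good}\}+\frac{p^2}4\,b^* .
\end{equation}
Lemma~\ref{lem:positive} shows that $\E\widehat b=b$ and that $\St(\widehat b)\succeq(p/4)I$ almost surely.

\subsection{The channel sampler and its work}

\begin{algorithm}[Fixed-point preparation]\label{alg:quantum}
\inout{$n,\tau,p$ and access to $\Phi$.}{a register in the state $\sigma$.}
\begin{enumerate}
\item With probability $1-\eps$, prepare $I/N$, apply $\Psi$ eight times, and return the register.
\item Otherwise generate $V$ and $\widehat b$ by \eqref{eq:qV} and \eqref{eq:bhat}. Prepare and return the state $\St(\widehat b+V)$.
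\end{enumerate}
\end{algorithm}

\begin{theorem}[Fixed-point preparation]\label{thm:quantum}
For every $\Phi\in\mathcal Q(n,\tau,p)$, Algorithm~\ref{alg:quantum} is well defined, terminates almost surely and is exact. For an absolute constant $C$,
\[
 \E\Wk\le(8+Cp^2)\,\tau\,\lceil\log_2(32/p^4)\rceil=O(\tau\log(1/p)).
\]
\end{theorem}

For a Gibbs state $\sigma\propto e^{-\beta H}$, one may take $p=2^{-n}\exp(-2\beta\|H\|_{\mathrm{op}})$. Any channel that fixes $\sigma$ and mixes in time $\tau$ therefore prepares it exactly in $O\{\tau(n+\beta\|H\|_{\mathrm{op}})\}$ expected uses. Of the Hamiltonian, only a norm bound is needed.

\section{Minimax optimality}\label{sec:minimax}

We now compare the two samplers with all exact algorithms that have the same information.

\begin{definition}
An algorithm is \emph{admissible} for a class $\mathcal C$ of chains or channels if it terminates almost surely and is exact on every member of $\mathcal C$. It is told the state space and the parameters of the class. Define
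\[
 \Risk(\mathcal C)=\inf_{\mathcal A}\ \sup_{\mathcal C}\ \E\Wk_{\mathcal A},
\]
where the infimum runs over admissible query algorithms for chains, and over admissible quantum algorithms for channels.
\end{definition}

The next theorem is proved in Appendix~\ref{app:minimax}.

\begin{theorem}[Minimax rates]\label{thm:minimax}
There are absolute constants $c,C,N_0>0$ such that the following hold for all $\tau\ge1$.
\begin{enumerate}
\item[\rm(i)] For $N\ge N_0$,
\[
 c\,\tau\log N\le\Risk(\mathcal F(N,\tau,1/2))\le C\tau\log N .
\]
\item[\rm(ii)] For $p\le1/N_0$ and $0<\gamma\le1/2$,
\[
 c\le\frac{\Risk(\mathcal T(\tau,p))}{\tau\log(1/p)}\le C,\qquad
 c\le\frac{\Risk(\mathcal G(\gamma,p))}{\gamma^{-1}\log(1/p)}\le C .
\]
\item[\rm(iii)] For $2^n\ge N_0$ and $p\le2^{-n-1}$,
\[
 c\,\tau n\le\Risk(\mathcal Q(n,\tau,p))\le C\tau\log(1/p).
\]
\item[\rm(iv)] A total-variation bound alone is not sufficient. If an algorithm is admissible for all chains on $N$ states with positive entries and $\max_x\|P(x,\cdot)-\pi\|_{\mathrm{TV}}\le1/4$, then it makes at least $N-1$ queries on one of them, almost surely.
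\end{enumerate}
\end{theorem}

\begin{remark}
The hard chains in (i)--(iii) hide a partition of the states into two halves. Until some state is seen twice, the algorithm learns nothing about the partition, and its output keeps a bias that decays only at the mixing rate. Repetitions are too rare to cancel this bias unless it is already polynomially small in $N$. Part~(iv) adapts the familiar argument that an exact sampler without prior information must explore the whole state space; compare~\cite{LW,PW}.
\end{remark}

\section{Conclusions and discussion}\label{sec:discussion}

A uniform mixing bound and the ability to simulate are enough for exact stationary sampling, at the optimal cost $\Theta(\tau\log N)$. The sampler almost always runs the chain for a fixed time. On a rare event it samples the remainder of a parametrix series, with Bernoulli factories taking the place of the unknown transition probabilities. The same scheme prepares full-rank fixed points of quantum channels.

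The guarantees have limits. Exactness depends on the validity of the mixing bound. The output is not independent of the running time, so aborting the rare long runs brings back a bias. The quantum algorithm removes the error due to finite mixing, but not errors in implementing the channel or the known gates.

We have not determined the leading constant in Theorem~\ref{thm:minimax}(i). Two further questions are whether a relative mixing bound can replace the eigenvalue bound for channels, as it does for chains, and which assumptions allow comparable results on infinite state spaces.

\appendix

\section{Work accounting}\label{app:work}

We repeatedly use the following form of Wald's identity. Suppose that a procedure makes a random number $T$ of subroutine calls, with costs $K_i\ge0$. Let $\mathcal H_i$ be the history before the $i$th call, so that $\{T\ge i\}\in\mathcal H_i$. If $\E(K_i\mid\mathcal H_i)\le\kappa_i$ on this event, where $\kappa_i$ is $\mathcal H_i$-measurable, then Tonelli's theorem gives
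\begin{equation}\label{eq:wald}
 \E\sum_{i\le T}K_i=\sum_{i\ge1}\E\bigl[\ind\{T\ge i\}\,\E(K_i\mid\mathcal H_i)\bigr]\le\E\sum_{i\le T}\kappa_i .
\end{equation}
The cost of a call may depend on its output.

The theorems count transitions or channel uses. The remaining operations are as follows, with unit cost for real arithmetic and uniform draws. All multipliers in our factories are at least $16/9$. In that range, Huber's procedure does a bounded expected amount of arithmetic per input coin. Algorithm~\ref{alg:stop} therefore performs $O(\E S)$ expected arithmetic operations and equality tests, and it stores a bounded number of states.

In Algorithm~\ref{alg:quantum}, step~1 needs $O(n)$ additional gates. Step~2 makes $O(p^{-12})$ expected uses of $\Psi$, each accompanied by $O(n)$ gates. Its matrix computations, and the preparation of one known $N$-dimensional state from arbitrary one- and two-qubit gates, take $O(p^{-12})$ further expected operations. Since $n\le1/p$ and $\eps\le p^{14}$, step~2 adds $O(1)$ to the expected number of such operations.

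\section{Details of exact stationary sampling}\label{app:chain}

We deduce the theorem and its corollary from Lemma~\ref{lem:res}, and then prove the two supporting lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The states $X_0,X_t,X_{2t},\ldots$ form a Markov chain with kernel $Q$. From any state, the next block ends at $z$ with probability at least $(1-\eta)\pi(z)\ge\pi(z)/2$. If $\pi(z)>0$, the wait for $z$ thus has conditional mean at most $2/\pi(z)$ blocks. Serving a call at $z$ takes at most $3/\pi(z)$ blocks in conditional mean.

By the strong Markov property, the answer to that call has law $Q(z,\cdot)$ given everything observed before it. Algorithm~\ref{alg:res} uses only these answers and its own randomness. Its calls, answers and output therefore have the same joint law as under direct access to $Q$.

Condition on $o$. In step~2 the output has law $Q^6(o,\cdot)$. In step~3 it has law $\res$, by Lemma~\ref{lem:res}. Equation~\eqref{eq:mixture} shows that $X_S\sim\pi$.

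The law of $o$ is at most $(1+\eta)\pi\le2\pi$. Condition on entering step~3, an event independent of $o$. By \eqref{eq:wald} and Lemma~\ref{lem:res}, serving the calls takes $O(N^4)$ expected blocks. The returned state $Y$ has law at most $2\pi$, so the last wait takes at most $\E\{2/\pi(Y)\}\le4N$ expected blocks. Hence
\[
 \E S\le t\{7+\eps\,O(N^4)\}=t\{7+O(1/N)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:standard}]
There are at most $N=\lfloor1/p\rfloor$ states. On $\mathcal T(\tau,p)$, the total-variation distance after $\ell\tau$ steps is at most $2^{-\ell}$ \cite[Chapter~4]{LP}, so the relative error is at most $2^{-\ell}/p$. On $\mathcal G(\gamma,p)$, the relative error after $k$ steps is at most $e^{-\gamma k}/p$ \cite[Chapter~12]{LP}. The relative error is thus at most $p/16\le1/(16N)$ after
\[
 \tau\lceil\log_2(16/p^2)\rceil\qquad\text{or}\qquad\lceil\gamma^{-1}\log(16/p^2)\rceil
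\]
steps, respectively. Apply Theorem~\ref{thm:chain} with this number of steps and $\delta=p/16$.
\end{proof}

\subsection{From a small mean to a small range}

\begin{lemma}[Range reduction]\label{lem:range}
Let $0<\eta\le1/16$ be known. From independent signs of unknown mean $u\in[-\eta,\eta]$, one can generate $\widehat u\in\{-2\eta,2\eta\}$ with $\E\widehat u=u$, using at most $204\eta^{-2}$ signs in expectation.
\end{lemma}

\begin{proof}
The indicator of a negative sign is a coin of mean $(1-u)/2$. We have
\[
 \frac2{1+2\eta}\cdot\frac{1-u}2\le1-\frac\eta{1+2\eta}.
\]
Apply $\LF\bigl(2/(1+2\eta),\,\eta/(1+2\eta)\bigr)$ to these indicators and complement the output. This gives a coin of mean $(u+2\eta)/(1+2\eta)$, from at most $19/\eta$ expected signs.

Next apply $\LF\bigl((1+2\eta)/(4\eta),\,1/4\bigr)$ to independent coins of this kind. This is valid because the target mean $(u+2\eta)/(4\eta)$ is at most $3/4$. The output $B$ uses at most $9.5(1+2\eta)/\eta\le10.7/\eta$ such coins in expectation. Put $\widehat u=2\eta(2B-1)$, which has mean $u$. The cost bound follows from \eqref{eq:wald}.
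\end{proof}

\subsection{The residual sampler}

\begin{lemma}[Residual sampler]\label{lem:res}
For every $o$, Algorithm~\ref{alg:res} is well defined, terminates almost surely, and returns a state with law $\res\le2\pi$. Suppose that $o$ is random with law at most $2\pi$, and let $z_1,z_2,\ldots$ be the states at which calls are made. Then almost surely $\pi(z_i)>0$ for all $i$, and
\[
 \E\sum_i\frac1{\pi(z_i)}\le CN^4
\]
for an absolute constant $C$.
\end{lemma}

\begin{proof}
Consider first a round at $x$. Given $Y=y$, Lemma~\ref{lem:range} and \eqref{eq:wald} bound the expected number of calls in its races by $204\eta^{-2}/m(x,y)$. The expected number of calls in the round is therefore at most
\begin{equation}\label{eq:round}
 1+\sum_{y:\,m(x,y)>0}m(x,y)\frac{204\eta^{-2}}{m(x,y)}\le\kappa:=205N\eta^{-2}.
\end{equation}
Each of these calls is made at $x$ or at $o$. By \eqref{eq:mu} and \eqref{eq:uhat},
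\begin{equation}\label{eq:roundmean}
 \Pp(Y=y)=m(x,y),\qquad \E[2\widehat u\,\ind\{Y=y\}]=D(x,y).
\end{equation}

Next we bound the weight. From \eqref{eq:uhat}, $|V|=2c_J(8\eta)^{J-1}$. For $J\le5$ this is at most $2$. For $J\ge6$ it equals $2(8\eta)^{J-6}\le2$. Thus $|(2V-1)\widehat u|\le10\eta<1$, and the acceptance probability in step~4 lies in $[0,1]$ for every realization.

Condition on $V$ and on $Z_J=x$. By \eqref{eq:mu}, one trial of step~4 proposes and accepts $y$ with probability
\[
 \tfrac12m(x,y)\{1+(2V-1)u(x,y)\}=\tfrac12\{\nu(y)+VD(x,y)\}.
\]
The rows of $D$ sum to zero, so each trial succeeds with probability $1/2$. The trials are conditionally independent and identically distributed. Hence the output has conditional law $\nu+VD(x,\cdot)$, which is at most $(1+5\eta)\pi\le2\pi$.

Applying \eqref{eq:roundmean} to the successive rounds of step~2 gives
\[
 \E[V\ind\{J=j,\ Z_j=x\}]=c_j\,(\nu D^{j-1})(x).
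\]
Since $V$ is bounded, we may sum over $j$. The output has law $\nu+\sum_{j\ge1}c_j\nu D^j=\res$.

Finally let $o$ be random. Given $J$, each of $o,Z_1,\ldots,Z_J$ has law at most $2\pi$, because every row of $Q$ and of $m$ satisfies this bound. Each of them therefore has positive stationary mass, and the reciprocal of that mass has conditional mean at most $2N$. By \eqref{eq:round}, a round at $x$ contributes at most $\kappa\{1/\pi(x)+1/\pi(o)\}$ to $\sum_i1/\pi(z_i)$ in conditional mean. Step~1 makes one call at $o$. Step~2 makes $J-1$ rounds. Step~4 makes two rounds in conditional mean, given the first three steps. As $\E J=2$, \eqref{eq:wald} yields
\[
 \E\sum_i\frac1{\pi(z_i)}\le2N+\E(J+1)\cdot4N\kappa=2N+12N\kappa .
\]
This is $O(N^4)$ because $\eta^{-1}=16N$.
\end{proof}

\section{Details of fixed-point preparation}\label{app:quantum}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
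A traceless Hermitian matrix $X$ equals $\frac12\|X\|_1(\rho^+-\rho^-)$ for two states $\rho^\pm$. Assumption~\ref{ass:channel} and the triangle inequality give $\|\Phi^\tau(X)\|_1\le\frac12\|X\|_1$. Apply this $\ell-1$ times to $\Phi^\tau(\rho)-\sigma$ to obtain $\|\Psi(\rho)-\sigma\|_1\le2^{-\ell}\le\eta$. Consequently
\[
 |D_{ac}|\le\tfrac12\|\Psi(\omega_c^+)-\Psi(\omega_c^-)\|_1\le\eta,
\]
and Lemma~\ref{lem:range} applies to each entry.

As operators on $(\R^M,\|\cdot\|_\infty)$, both $D$ and every realization of $\widehat D$ have norm at most $2\eta M\le p^2/16$. Iterating $v\mapsto b+Dv$ from $v=0$ gives
\[
 \Psi^k(I/N)=\St\Bigl(\sum_{j<k}D^jb\Bigr),\qquad \sigma=\St\Bigl(\sum_{j\ge0}D^jb\Bigr).
\]
Since $\St$ is affine, \eqref{eq:qmixture} follows. The definition of $c_j$ gives
\[
 \|V\|_\infty\le c_J(p^2/8)^J\le p^2/8,
\]
and independence of the factors gives $\E V=\sum_{j\ge1}c_jD^jb$.

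By Lemma~\ref{lem:positive} and \eqref{eq:opnorm}, $\St(\widehat b+V)\succeq(p/4-p/8)I$ almost surely. This matrix has trace one, so it is a state and step~2 is well defined. Its mean is $\St(b+\sum_{j\ge1}c_jD^jb)$. Equation~\eqref{eq:qmixture} now proves exactness.

One matrix $\widehat D$ takes at most $204M^2\eta^{-2}=O(p^{-12})$ expected uses of $\Psi$. The vector $b'$ takes $M$ uses, and $\E J=2$. Together with Lemma~\ref{lem:positive}, this bounds the expected cost of step~2 by $O(p^{-12})$ uses of $\Psi$. Since $\eps\le p^{14}$, the expected total is at most $8+O(p^2)$. Each use of $\Psi$ consists of $\ell\tau$ uses of $\Phi$.
\end{proof}

\begin{lemma}[Positive estimator]\label{lem:positive}
The vector $\widehat b$ in \eqref{eq:bhat} satisfies $\E\widehat b=b$ and $\St(\widehat b)\succeq(p/4)I$ almost surely. It takes $O(p^{-9})$ expected uses of $\Psi$.
\end{lemma}

\begin{proof}
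We have $\St(b)=\Psi(I/N)\succeq(p-\eta)I\succeq(3p/4)I$. By \eqref{eq:opnorm}, $\bar b$ is good whenever $\|\bar b-b\|_\infty\le p^2/4$. Hoeffding's inequality and $M\le p^{-2}$ give
\[
 q\le2M\exp(-sp^4/32)\le p^2/8 .
\]
Thus $4q/p^2\le1/2$, and the factory is valid.

If $q=0$, then $B=0$ almost surely and $\widehat b=\bar b$. If $q>0$, then
\[
 \frac{p^2}4\,\E b^*=\frac{p^2}4\cdot\frac{4q}{p^2}\,\E(\bar b\mid\bar b\text{ is bad})
 =\E[\bar b\,\ind\{\bar b\text{ is bad}\}].
\]
In both cases $\E\widehat b=\E\bar b=b$.

The first term in \eqref{eq:bhat} is either a good vector or zero. Since $\St(0)=I/N\succeq pI$, its image under $\St$ is at least $(p/2)I$. The second term has supremum norm at most $p^2/4$. Hence $\St(\widehat b)\succeq(p/4)I$ by \eqref{eq:opnorm}.

The factory uses at most $76/p^2$ copies of $\bar b$ in expectation. When $q>0$, the search for $b^*$ is started with probability $4q/p^2$ and then takes $1/q$ copies on average. So $O(p^{-2})$ copies are used in all. Each takes $Ms=O(p^{-7})$ uses of $\Psi$.
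\end{proof}

\section{Proof of the minimax rates}\label{app:minimax}

Let $N\ge16$ be even, let $\Omega=\{1,\ldots,N\}$, and let $A\subset\Omega$ have $N/2$ elements. The \emph{side} of a state is $A$ or $A^c$, whichever contains it. Let $\pi$ give mass $4/(3N)$ to each state of $A$ and $2/(3N)$ to each other state, so that $\pi(A)=2/3$. Let $K(x,\cdot)$ be uniform on the side of $x$. For $0<\lambda<1$, define
\[
 P_{A,\lambda}=\lambda K+(1-\lambda)\Pi .
\]
This chain is reversible for $\pi$. We first derive the theorem from Lemma~\ref{lem:hidden} below.

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The upper bounds are Theorem~\ref{thm:chain}, Corollary~\ref{cor:standard} and Theorem~\ref{thm:quantum}. For the lower bounds, let $N$ be even and large, and set
\[
 s=\min\{\tau,2\log N\},\qquad a=s/\tau,\qquad \lambda=e^{-3/s},\qquad
 \widetilde P_A=(1-a)I+aP_{A,\lambda}.
\]
The matrices $I-K$, $K-\Pi$ and $\Pi$ are idempotent, sum to $I$, and annihilate one another. Hence
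\[
 \widetilde P_A^{\,k}-\Pi=(1-a)^k(I-K)+\{1-a(1-\lambda)\}^k(K-\Pi),\qquad k\ge1.
\]
Entrywise, $|I-K|\le(3N/2)\Pi$ and $|K-\Pi|\le2\Pi$.

If $a=1$, the relative error at time $\tau$ is at most $2\lambda^\tau=2e^{-3}<1/2$. If $a<1$, then $s=2\log N\ge6$, so $s(1-\lambda)\ge9/4$. The relative error is then at most
\[
 \tfrac32Ne^{-s}+2e^{-s(1-\lambda)}\le\frac3{2N}+2e^{-9/4}<\frac12 .
\]
Thus $\widetilde P_A$ belongs to $\mathcal F(N,\tau,1/2)$ and to $\mathcal T(\tau,2/(3N))$. Its eigenvalues are nonnegative. Its gap is $a(1-\lambda)=s(1-e^{-3/s})/\tau$, which is at least $1/(2\tau)$ because $s\ge1$.

Take an algorithm that is exact for every $\widetilde P_A$. Let $\widetilde L$ be its expected number of queries, averaged over a uniform $A$. Answer each of its queries by staying put with probability $1-a$, and by querying $P_{A,\lambda}$ otherwise. The resulting algorithm is exact for every $P_{A,\lambda}$. By Wald's identity, it makes $a\widetilde L$ queries on average. Lemma~\ref{lem:hidden} gives
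\[
 a\widetilde L\ge\min\left\{\frac{N^{1/4}}{56},\ \frac{s\log N}{12}\right\}.
\]
Since $s\le2\log N$, the second term is the smaller once $N$ exceeds an absolute constant. Therefore
\begin{equation}\label{eq:lower}
 \sup_A\E\Wk\ge\widetilde L\ge\frac{\tau\log N}{12}.
\end{equation}

This proves (i), using $N-1$ states when $N$ is odd. For (ii), choose an even $N$ between $1/(3p)$ and $2/(3p)$. For the class $\mathcal G(\gamma,p)$, also take $\tau=\lfloor1/(2\gamma)\rfloor\ge1/(4\gamma)$.

For (iii), let $N=2^n$ and consider the channels
\[
 \Phi_A(\rho)=\sum_{x,y}\widetilde P_A(x,y)\,\langle x|\rho|x\rangle\,|y\rangle\langle y| .
\]
They fix $\operatorname{diag}(\pi)\succeq2^{-n-1}I$ and belong to $\mathcal Q(n,\tau,p)$. One use of $\Phi_A$ amounts to measuring the input register in the standard basis, querying $\widetilde P_A$ at the outcome, and writing the answer. All other operations are independent of $A$. A classical query algorithm can therefore track the conditional state of all registers, and reproduce the law of the queries and of a standard-basis measurement of the output. It is exact for $\widetilde P_A$ and has the same work, so \eqref{eq:lower} applies.

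For (iv), let $U$ be uniform on $\Omega$, and run the algorithm on the chain whose rows all equal $U$. Suppose that with positive probability it queries at most $N-2$ distinct states. Then there are states $y\ne z$ and an integer $k$ for which the following event has probability $q>0$: the algorithm makes $k$ queries, none at $z$, and outputs $y$. Let $e_z$ be the point mass at $z$. For $0<\theta\le1/8$, define
\[
 P_\theta(x,\cdot)=\tfrac78e_z+\tfrac18U\quad(x\ne z),\qquad
 P_\theta(z,\cdot)=(1-\theta)e_z+\theta U .
\]
Every row, and hence the stationary law $\pi_\theta$, gives mass at least $7/8$ to $z$. So $P_\theta$ lies in the class. Under $P_\theta$ the event above has probability at least $8^{-k}q$, and exactness forces $\pi_\theta(y)\ge8^{-k}q$. But stationarity gives $1-\pi_\theta(z)\le\theta+\{1-\pi_\theta(z)\}/8$, so $\pi_\theta(y)\le8\theta/7$. Letting $\theta\to0$ gives a contradiction.
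\end{proof}

\begin{lemma}[Hidden partition]\label{lem:hidden}
Fix $\lambda\in(0,1)$ and an even $N\ge16$. Suppose that a query algorithm is exact for $P_{A,\lambda}$ for every $A$. Let $L$ be its expected number of queries when $A$ is uniformly random. Then
\[
 L\ge\min\left\{\frac{N^{1/4}}{56},\ \frac{\log N}{4\log(1/\lambda)}\right\}.
\]
\end{lemma}

\begin{proof}
Assume $L<\infty$. Let $T$ be the number of queries and put $h=\lfloor\sqrt N\rfloor$, so that $2h\le N/2$. A state is \emph{seen} once it has been queried or returned as an answer. For the analysis, we reveal the side of a state when it is first seen. The algorithm is not told this side.

The probability of a history depends on $A$ only through the sides of the seen states. Given the history, the rest of $A$ is therefore a uniform subset of the unseen states, of the appropriate size. Suppose that $r\le N/2$ states have been seen, $r_A$ of them in $A$. We record two consequences.
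\begin{enumerate}
\item[(a)] An unseen state named by the algorithm, as a query or as its output, lies in $A$ with probability $(N/2-r_A)/(N-r)$. This is within $r/N$ of $1/2$.
\item[(b)] The side of the answer to a query at $x$ copies the side of $x$ with probability $\lambda$, and is otherwise drawn afresh, being $A$ with probability $2/3$. Given this side, the answer is a seen state with probability at most $2r/N$. If it is not, it is uniform among all unseen states.
\end{enumerate}

Now define an ideal experiment with the same algorithm, cut off if it asks for more than $h$ queries. An unseen state named by the algorithm receives an independent fair side. Every answer is a uniformly chosen unseen state, and its side is drawn independently by the rule in~(b). Let $T'$ be the number of queries, with $T'=\infty$ if the run is cut off.

In the ideal experiment, the states shown to the algorithm are independent of the random choices that determine the sides. The queries form a forest whose roots have fair sides. Given the algorithm's view, a state at depth $j$ has side $A$ with probability
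\[
 \tfrac12\lambda^j+\tfrac23(1-\lambda^j)=\tfrac23-\tfrac16\lambda^j .
\]
The output has depth at most $T'$, counting an unseen output as a root. Thus
\begin{equation}\label{eq:ideal}
 \Pp(T'\le h,\ \text{the ideal output has side }A)\le\tfrac23-\tfrac16\E[\lambda^{T'};\,T'\le h].
\end{equation}

Couple the two experiments step by step, with the same internal randomness. At most $2i-2$ states have been seen before query $i$. By (a) and (b), the experiments first differ at query $i\le h$ with probability at most
\[
 \left\{\frac{2i-2}N+\frac{2(2i-1)}N\right\}\Pp(T\ge i)\le\frac{6h}N\,\Pp(T\ge i).
\]
They first differ in the side of the output, after $i\le h$ queries, with probability at most $(2i/N)\Pp(T=i)$. Markov's inequality gives $\Pp(T>h)\le L/\sqrt N$. Let $E$ be the event that $T\le h$ and the experiments agree through the output. Summing these bounds,
\[
 \Pp(E^c)\le\frac{(6h+2)L}N+\frac L{\sqrt N}\le\alpha:=\frac{8L}{\sqrt N}.
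\]

By Jensen's inequality, $\E[\lambda^{T'};\,T'\le h]\ge\E\lambda^T-\alpha\ge\lambda^L-\alpha$. By exactness, the real output lies in $A$ with probability $2/3$. Combining this with \eqref{eq:ideal} gives
\[
 \tfrac23\le\alpha+\tfrac23-\tfrac16(\lambda^L-\alpha),
 \qquad\text{that is,}\qquad \lambda^L\le\frac{56L}{\sqrt N}.
\]
If $L\le N^{1/4}/56$, then $\lambda^L\le N^{-1/4}$, which gives $L\ge\log N/\{4\log(1/\lambda)\}$.
\end{proof}

\end{document}
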